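# Sharp frequency bounds and Morse decompositions for equations with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartha, Garab and Krisztin constructed a Morse decomposition for scalar equations with state-dependent delay, in which one Morse set collects all high, possibly infinite, oscillation frequencies. We prove that under their hypotheses the frequency is always bounded on the attractor, by an explicit constant, so this set is unnecessary. For $\dot x=-\mu x-g(x(t-r))$ we find the optimal threshold $2n-\frac1{2n}$ for the occurrence of frequency $n$. We also extend the decomposition to bidirectional cyclic systems with either feedback sign and any continuous delay whose delayed argument is increasing.

## 1. Introduction

### 1.1 Previous results

Bartha, Garab and Krisztin [3] study
$$\dot x(t)=f\bigl(x(t),x(t-r(x_t))\bigr),\qquad x_t(s)=x(t+s),\quad -K\le s\le0, \tag{1}$$
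under the following hypotheses, which we call **(H)**.

- $f\in C^1(\mathbb R^2)$, $yf(0,y)<0$ for $y\neq0$, $D_2f(0,0)<0$, and $xf(x,y)<0$ whenever $|x|\ge\max\{M,|y|\}$.
- On the phase space $\{\varphi:\|\varphi\|<M,\ \operatorname{Lip}\varphi\le\max_{[-M,M]^2}|f|\}$, the delay $r$ is Lipschitz with values in $(0,K]$.
- $\eta_x(t)=t-r(x_t)$ is strictly increasing for every solution $x$.

The global attractor consists of the segments of the entire solutions in this phase space [3, Proposition 2.4]. Let $V(x,t)$ be the number of sign changes of $x$ on $[\eta_x(t),t]$, rounded up to an odd number.

The main theorem [3, Theorem 4.2] gives a Morse decomposition into sets $\mathcal S_n$, $n<N_0$, whose nonzero solutions have $V\equiv n$, and one further set $\mathcal S^+_{N_0}$. That set lumps together all values $V\ge N_0$, including $V=\infty$. The authors do not expect $V$ to be bounded under (H) alone. They obtain a non-explicit bound [3, Theorem 5.1] under an extra condition:

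> $(\mathrm H_\infty)$ An entire solution that vanishes at all iterates $\eta_x^k(s)$, $k\ge1$, of some point $s$ is identically zero.

They verify this for threshold delays and for delays defined implicitly by two values. They leave open whether it follows from (H).

For constant delay, Morse decompositions are due to Mallet-Paret [11], Polner [15], and, for unidirectional cyclic systems, Garab [6]. Mallet-Paret and Sell [12] developed the theory of $V$, including finiteness, for cyclic systems with constant delay.

For variable delay, the basic properties of $V$ are due to Krisztin and Arino [9] and, for unidirectional systems, to Balázs and Garab [1]. The latter give sufficient conditions for finiteness and apply them to the same two classes of delays. Balázs, Garab and Rauscher [2] prove an abstract version of the theorem of [3] and apply it to a cyclic system with threshold delay.

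### 1.2 New results

Put
$$B_n=2n-\frac1{2n}.$$

**Theorem A.** *Assume* (H), *and let $L_i=\max_{[-M,M]^2}|D_if|$.*

1. *Every nonzero entire solution of* (1) *satisfies $V(x,t)\le 1+\frac12K(L_1+L_2)$ for all $t$. Condition $(\mathrm H_\infty)$ holds, and the finitely many nonempty sets $\mathcal S_n$ form a Morse decomposition of the global attractor.*
2. *Let $f(x,y)=-\mu x-g(y)$ with $\mu\ge0$ and $|g(y)|\le L|y|$, and let $n\ge3$ be odd. If $LKe^{\mu K}<B_n$, then $V\le n-2$ along every nonzero entire solution.*
3. *Each of these constants is optimal. For odd $n\ge3$ and any $B'>B_n$, some equation of the form in part 2 satisfies* (H) *and $LKe^{\mu K}<B'$, and has a periodic solution with $V\equiv n$.*

We deduce this from results on cyclic systems. Fix $d\ge1$ and $\delta\in\{\pm1\}$, and consider
$$\dot x^j=c_jx^{j-1}+a_jx^j+b_jx^{j+1}\quad(1\le j\le d),\qquad x^{d+1}(t):=\delta x^1(\eta(t)). \tag{2}$$
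The coefficients are continuous functions of $t$ with $b_j>0$, $c_j\ge0$ and $c_1=0$. The function $\eta$ is continuous and strictly increasing, with $t-K\le\eta(t)<t$. The system is *unidirectional* if all $c_j$ vanish. Write
$$\gamma=\sum_{j=1}^d(|a_j|+b_j+c_j).$$

Call an integer $n\ge0$ *admissible* if $(-1)^n=\delta$. Take the supremum of the number of sign changes in the lists
$$x^1(s_1),\dots,x^1(s_m),\ x^1(t),x^2(t),\dots,x^d(t),\qquad \eta(t)\le s_1<\dots<s_m<t. \tag{3}$$
Let $V(x,t)$ be this supremum, rounded up to an admissible integer if it is finite.

**Theorem B.** *Let $x$ be a bounded solution of* (2) *on $(-\infty,0]$.*

1. *Put $\Gamma=\sup_{t\le0}\int_{\eta(t)}^t\gamma$. Then $V(x,t)\le2d+\Gamma$ for all $t\le0$. If $d=1$, then $V(x,t)\le1+\Gamma/2$.*
2. *Let $d=1$ and $a_1\le0$. If $V(x,0)\ge n$ for an admissible $n\ge2$, then*
$$B:=\sup_{t\le0}\int_{\eta(t)}^t b_1(s)\exp\Bigl(\int_{\eta(s)}^s|a_1|\Bigr)\,ds\ \ge\ B_n .$$
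*The constant $B_n$ is optimal for every $n\ge2$.*

At $n=1$ the formula for $B_n$ gives Myshkis's stability constant $3/2$ [13]. Related sharp results, which do not assume that $\eta$ is monotone, are Lillo's constant $\frac{11}4+\ln2$ for positive feedback [10] and the criteria of Stavroulakis and Braverman [17]. The latter bound the length of *every* interval between consecutive zeros. A large value of $V$ controls only the average length. We therefore estimate products of alternating amplitudes rather than their maximum.

For the nonlinear theorem, let $\mathcal A\subset C([-K,0],\mathbb R^d)$ be compact with $0\in\mathcal A$, for example a global attractor. Let $a_j,b_j,c_j,r$ be continuous functions on $\mathcal A$, with the signs above and $0<r\le K$. Let $\mathcal T$ be the set of $x:\mathbb R\to\mathbb R^d$ that have all their segments in $\mathcal A$ and solve (2) with coefficients $a_j(x_t),b_j(x_t),c_j(x_t)$ and $\eta=\eta_x$. We assume that $\eta_x$ is strictly increasing for every $x\in\mathcal T$.

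This covers all $C^1$ systems $\dot x^j=f^j(x^{j-1},x^j,x^{j+1})$ with $D_1f^j\ge0$, $D_3f^j(0)>0$ and $wf^j(0,0,w)>0$ for $w\ne0$, where $f^1$ does not depend on its first argument. By Arzelà–Ascoli, $\mathcal T$ is compact under locally uniform convergence. Time translation is a flow on $\mathcal T$, with limit sets $\alpha(x)$ and $\omega(x)$.

The *frozen system* is (2) with the constant coefficients $a_j(0),b_j(0),c_j(0)$ and the constant delay $\tau=r(0)$. Call an integer $N^*$ *separating* if every nonzero entire solution $z$ of the frozen system with bounded $V$ satisfies

- $V(z,\cdot)\le N^*$ if $z$ is bounded on $(-\infty,0]$;
- $V(z,\cdot)\ge N^*$ if $z$ is bounded on $[0,\infty)$.

Given such an $N^*$, put
$$Z_n=\{0\}\cup\{x\in\mathcal T\setminus\{0\}:V(x,\cdot)\equiv n\},$$
$$S_{N^*}=Z_{N^*},\qquad S_n=\{x\in Z_n:0\notin\alpha(x)\cup\omega(x)\}\quad(n\ne N^*).$$

**Theorem C.** *We have $V\le 2d+K\max_{\mathcal A}\gamma$ on $\mathcal T\setminus\{0\}$, and a separating integer exists. For any such integer, the finitely many nonempty $S_n$ form a Morse decomposition of $\mathcal T$. That is, they are disjoint, compact and invariant, and each $x\in\mathcal T$ has $\alpha(x)\subset S_i$ and $\omega(x)\subset S_j$ for some $i\ge j$, with $x\in S_i$ if $i=j$.*

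*If solutions are unique forward in time, the sets $\mathcal S_n=\{x_0:x\in S_n\}$ form a Morse decomposition of $\{x_0:x\in\mathcal T\}$.*

For (1), these $\mathcal S_n$ are the sets of [3]. Theorem C needs no Lipschitz condition on the delay and no special form of it. We do not claim that the bounds for $d\ge2$ are optimal.

## 2. Reduction to unidirectional systems

A matrix is *totally nonnegative* (TN) if all its minors are nonnegative. We use two classical facts [5, 14]. A nonsingular TN matrix factors as $QU$, with $Q$ unit lower triangular and TN, and $U$ upper triangular. Multiplication by a TN matrix does not increase the number of sign changes of a vector.

**Lemma 1.** *Let $x$ solve* (2) *on a compact interval $J$ with left endpoint $t_*$, and put $G=\int_J\gamma$. There is a $C^1$ family of unit lower triangular TN matrices $Q(t)$, with $Q(t_*)=I$ and entries at most $e^G$, such that $y=Q^{-1}x$ satisfies*
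$$y^1=x^1,\qquad \dot y^j=\tilde a_jy^j+b_jy^{j+1},\qquad y^{d+1}:=x^{d+1}.$$
*The $\tilde a_j$ are continuous, and $\int_J\sum_j(|\tilde a_j|+b_j)\le(2d-1)G$.*

*Proof.* Write (2) as $\dot x=Ax+b_dx^{d+1}e_d$ with $A$ tridiagonal. Let $\dot X=AX$, $X(t_*)=I$.

Fix $k$ columns, and let $\Delta_S$ be the minor of $X$ with these columns and row set $S$. Its derivative is $(\sum_{j\in S}a_j)\Delta_S$ plus terms $b_j\Delta_{S'}$ and $c_j\Delta_{S'}$. Here $S'$ arises by replacing $j\in S$ with a neighbour $j+1$, respectively $j-1$, not in $S$. This linear system has nonnegative off-diagonal coefficients and nonnegative initial data. Hence $X$ is TN, as observed by Schwarz [16].

Now take the columns $1,\dots,k$, and put
$$\hat\Delta_S=\Delta_S\exp\Bigl(-\int_{t_*}^t(a_1+\dots+a_k)\Bigr).$$
The system for the $\hat\Delta_S$ has absolute row sums at most $\gamma$, so $0\le\hat\Delta_S\le e^G$. The function $\hat\Delta_{\{1,\dots,k\}}$ is nondecreasing and starts at $1$. Its logarithmic derivative $p_k$ therefore satisfies $p_k\ge0$ and $\int_Jp_k\le G$. Also $p_d=0$, and we set $p_0=0$.

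Factor $X=QU$. For $i\ge k$ we have $Q_{ik}=\Delta_{\{1,\dots,k-1,i\}}/\Delta_{\{1,\dots,k\}}\le e^G$. Since $Q^{-1}e_d=e_d$, we obtain $\dot y=\tilde Ay+b_dx^{d+1}e_d$, where
$$\tilde A=Q^{-1}AQ-Q^{-1}\dot Q=\dot UU^{-1}.$$
The first expression shows that $\tilde A$ agrees with $A$ above the diagonal. The second shows that $\tilde A$ is upper triangular with diagonal entries $\tilde a_k=a_k+p_k-p_{k-1}$, because $U_{kk}$ is a quotient of consecutive leading principal minors of $X$. The integral bound follows. ∎

For entire solutions of possibly different systems (2), we write $x_k\to x$ if the solutions, coefficients and delayed arguments all converge locally uniformly. The derivatives then converge locally uniformly too.

**Lemma 2.** *Let $x$ be a nonzero entire solution of* (2).

(a) *$x^1$ does not vanish identically on any interval $[\eta(t),t]$.*

(b) *$V(x,\cdot)$ is nonincreasing. We write $V_\pm(x)$ for its limits at $\pm\infty$.*

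(c) *Suppose $x_k\to x$ and $V(x_k,\cdot)\le N$ for all $k$. Then $V(x,\cdot)\le N$. For each $t$ with $|t|$ sufficiently large, $V(x_k,t)=V(x,t)$ for all large $k$. In particular, if $V(x_k,t)\to n$ for every $t$, then $V(x,\cdot)\equiv n$.*

*Proof.* (a) Otherwise the equations give successively $x^2=\dots=x^{d+1}=0$ on $[\eta(t),t]$. So $x^1=0$ on $[\eta^2(t),\eta(t)]$. Iterating gives $x=0$ on $(-\infty,t]$, and Gronwall's inequality gives $x=0$ afterwards.

For (b) and (c) we use two facts about nontrivial solutions $y$ of *unidirectional* systems on an interval [1, Lemma 2.1 and Section 3.1].

- $V(y,\cdot)$ is nonincreasing.
- If $V(y,\cdot)$ is finite and constant on $[t-4K,t]$, then $V(y,t)$ is unchanged by small perturbations of $y^1$ in $C^1[t-K,t]$, of $y^2(t),\dots,y^d(t)$, and of $\eta(t)$.

Apply Lemma 1 on $[t_*,t]$. Each list (3) for $x$ is the image of the corresponding list for $y$ under the TN matrix $I_m\oplus Q(t)$. Hence
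$$V(x,t)\le V(y,t)\le V(y,t_*)=V(x,t_*), \tag{4}$$
which proves (b).

Sign changes can be witnessed at points to the right of $\eta(t)$, and they persist under small perturbations. Thus $V(x,t)\le\liminf_kV(x_k,t)\le N$.

For large $|t|$, the function $V(x,\cdot)$ is therefore constant on $[t_*,t]$ with $t_*=t-4K$. By (4), so is $V(y,\cdot)$. Put $y_k^1=x_k^1$ and $y_k(t)=Q(t)^{-1}x_k(t)$. For large $k$,
$$V(x_k,t)\le V(y_k,t)=V(y,t)=V(x,t).$$
This gives the asserted equality. The last statement follows from it and (b). ∎

## 3. Proof of Theorem B(1)

**Lemma 3.** *Let $\dot y=ay+bw$ on $I=[s',s]$, with $a,b,w$ continuous and $b\ge0$. Suppose $y(s')<0<y(s)$. Then $W=\max_Iw$ is positive and*
$$\log W\ \ge\ \tfrac12\log|y(s')|+\tfrac12\log|y(s)|+1-\tfrac12\int_I(|a|+b).$$

*Proof.* Let $z\in I$ be a zero of $y$. Variation of constants, starting from $z$, gives $W>0$ and
$$|y(s)|\le We^{\int_z^s|a|}\int_z^sb,\qquad |y(s')|\le We^{\int_{s'}^z|a|}\int_{s'}^zb.$$
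Multiply these, and apply $v\le e^{v-1}$ to each integral of $b$. ∎

We may assume $\Gamma<\infty$ and $|x^1|\le1$. Suppose that $n>d$ is admissible and that there are points
$$0\ge t_0>t_1>\dots>t_{n-1}\ge\eta(t_0),\qquad(-1)^ix^1(t_i)>0. \tag{5}$$
We claim that
$$n\le d+\frac{2d-1}{2d}\,\Gamma. \tag{6}$$

**Continuing the points backward.** Fix a large integer $m$, and apply Lemma 1 on $J=[\eta^m(t_0),t_0]$. Then $G\le m\Gamma$. Put $t_i^1=t_i$, and define further points recursively by two rules.

- For $1\le j\le d$, let $t^{j+1}_i$ be a point where $(-1)^iy^{j+1}$ attains its maximum on $[t^j_{i+1},t^j_i]$.
- Put $t_{i+n}=\eta(t_i^{d+1})$.

The construction of $t_{i+n}$ uses only $t_i,\dots,t_{i+d}$, which are already available since $d<n$. Lemma 3 gives $(-1)^iy^{j}(t_i^{j})>0$ inductively. Since $\delta=(-1)^n$, it follows that $(-1)^{i+n}x^1(t_{i+n})>0$.

Each sequence is decreasing in $i$. Indeed, $t^{j+1}_{i+1}\le t^j_{i+1}\le t^{j+1}_i$, the function $\eta$ is increasing, and $t_n\le\eta(t_0)\le t_{n-1}$. Consecutive points are distinct because the signs at them differ.

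Since $t_i^{d+1}\ge t_{i+d}$, we have $t_{k+n-d}\ge\eta(t_k)$ for $k\ge d$. For $k<d$ the same inequality follows from (5). Hence the construction stays in $J$ up to the index $m(n-d)$.

**Summing the logarithms.** Put
$$\lambda_i=\log|x^1(t_i)|\le0,\qquad G_i^j=\int_{t^j_{i+1}}^{t^j_i}(|\tilde a_j|+b_j).$$
Let $\mathsf P$ be the averaging operator $(\mathsf P\lambda)_i=(\lambda_i+\lambda_{i+1})/2$. Applying Lemma 3 through the $d$ components gives
$$\lambda_{i+n}\ \ge\ (\mathsf P^d\lambda)_i+d-\tfrac12\sum_{j=1}^d(\mathsf P^{d-j}G^j)_i .$$
Sum over $0\le i<m'$, where $m'=m(n-d)-n+1$. For $0\le k\le d$,
$$\sum_{i<m'}(\lambda_{i+n}-\lambda_{i+k})=\sum_{i=m'+k}^{m'+n-1}\lambda_i-\sum_{i=k}^{n-1}\lambda_i\le C:=\sum_{i<n}|\lambda_i|,$$
and $C$ does not depend on $m$. Each $G^j_l$ occurs in $\sum_i(\mathsf P^{d-j}G^j)_i$ with total weight at most $1$. For fixed $j$, the intervals defining the $G^j_l$ have disjoint interiors. Therefore
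$$d\,m'\le C+\tfrac12(2d-1)\,m\Gamma .$$
Dividing by $m$ and letting $m\to\infty$ proves (6).

Finally, fix $t\le0$. By (6), $x^1$ has finitely many sign changes on $[\eta(t),t]$. Round their number up to an admissible $n$. Either $n\le d$, or (5) holds for $x$ or $-x$. In both cases (6) holds. The other components add at most $d-1$ sign changes, so $V(x,t)\le n+d$. If $d=1$, then $V(x,t)=n$. This proves Theorem B(1). ∎

## 4. The sharp inequality in Theorem B(2)

Put $\phi(v)=v-1-\log v\ge0$ for $v>0$.

**Lemma 4.** *Let $n\ge2$ and $\alpha,\beta>0$. Put $h(s)=\min\{1,s_+/\alpha\}$ and $H(\rho)=\int_{-\infty}^\rho h$. For every real $\rho$,*
$$nH(\rho)-H(\rho-\beta)\ \ge\ \rho-\frac{\alpha}{2n}-\phi(\alpha)-\phi(\beta).$$

*Proof.* Let $F(\rho)=\rho-nH(\rho)+H(\rho-\alpha/n)$. Then:

- for $\rho\le\alpha/n$, $F'=1-nh(\rho)\ge0$;
- for $\alpha/n\le\rho\le\alpha$, $F'=(n-1)(1/n-\rho/\alpha)\le0$;
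- for $\rho\ge\alpha$, $F'\le2-n\le0$.

So $F\le F(\alpha/n)=\alpha/(2n)$. Since $0\le h\le1$,
$$H(\rho-\beta)-H(\rho-\alpha/n)\le(\alpha/2-\beta)_+\le\phi(\alpha)+\phi(\beta).$$
The last step uses the identity $\phi(\alpha)+\phi(\beta)-\alpha/2+\beta=\phi(\alpha/2)+\phi(2\beta)$. Adding the two estimates proves the lemma. ∎

**Normalization.** Assume $B<\infty$. The function $y(t)=x(t)\exp\int_t^0a_1$ is bounded on $(-\infty,0]$ and has the same signs as $x$. It solves $\dot y=\delta\tilde b\,y\circ\eta$, where $\tilde b(t)=b_1(t)\exp\int_{\eta(t)}^t|a_1|$. Taking $\int_0^t\tilde b$ as the new time, we may assume
$$\dot y(t)=\delta y(\eta(t)),\qquad t-B\le\eta(t)<t.$$

Since $V(y,0)\ge n$, there are points as in (5), after replacing $y$ by $-y$ if necessary. For $d=1$ the change of variables in Lemma 1 is the identity, so the construction of Section 3 continues indefinitely. Write $I_i=[t_{i+1},t_i]$ and $u_i=(-1)^iy(t_i)>0$. Then
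$$u_{i+n}=\max_{I_i}\,(-1)^i\dot y,\qquad \eta(t_{i+1})\le t_{i+n}\le\eta(t_i)\le t_{i+n-1}. \tag{7}$$

On $I_i$ define $\psi_i=1-(-1)^i\dot y/u_{i+n}\ge0$. This measures how far $y$ is from moving at its maximal speed. Let $z_i$ be the largest zero of $y$ in $I_i$, and put
$$\alpha_i=\frac{u_{i+1}}{u_{i+n}},\qquad\beta_i=\frac{u_i}{u_{i+n}},\qquad D_i=\int_{t_{i+1}}^{z_i}\psi_i,\qquad E_i=\int_{z_i}^{t_i}\psi_i .$$
Integrating $1-\psi_i$ gives
$$z_i-t_{i+1}=\alpha_i+D_i,\qquad t_i-z_i=\beta_i+E_i. \tag{8}$$
By (7) and $n\ge2$, we have $|I_i|\le t_i-\eta(t_i)\le B$. So $\alpha_i,\beta_i,D_i,E_i$ all lie in $[0,B]$.

**A lower bound for $\psi_i$.** For every $j$ and every $v\in I_j$,
$$1-\frac{(-1)^{j+1}y(v)}{u_{j+1}}\ \ge\ \min\Bigl\{1,\frac{v-t_{j+1}-D_j}{\alpha_j}\Bigr\}. \tag{9}$$
Indeed, for $v\le z_j$ the left side equals $\alpha_j^{-1}\int_{t_{j+1}}^v(1-\psi_j)$, and for $v\ge z_j$ it is at least $1$.

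Fix $i$, and put $j=i+n-1$ and $s_i=t_{i+n}+B+D_j$. By (7), $s_i\ge t_{i+1}$. If $s\in I_i$ and $s\ge s_i$, then
$$t_{j+1}+D_j+(s-s_i)=s-B\le\eta(s)\le t_j .$$
So (9) applies at $v=\eta(s)$, where its left side equals $\psi_i(s)$. With $h$ as in Lemma 4 for $\alpha=\alpha_j$, we obtain
$$\psi_i(s)\ge h(s-s_i)\qquad\text{for all }s\in I_i,$$
the case $s<s_i$ being trivial.

Let $\rho=t_i-s_i$. Since $s_i\ge t_{i+1}$ and $t_i-z_i\ge\beta_i$,
$$(n-1)D_i+nE_i=(n-1)\int_{I_i}\psi_i+\int_{z_i}^{t_i}\psi_i\ \ge\ nH(\rho)-H(\rho-\beta_i).$$
Lemma 4 now yields
$$B\ \ge\ t_i-t_{i+n}-D_j-(n-1)D_i-nE_i-\frac{\alpha_j}{2n}-\phi(\alpha_j)-\phi(\beta_i). \tag{10}$$

**Summation.** Sum (10) over $0\le i<m$. Shifting the index of a bounded sequence by a fixed amount changes its sum by $O(1)$ as $m\to\infty$. In particular, (8) gives
$$\sum_{i<m}(t_i-t_{i+n})=n\sum_{i<m}(\alpha_i+\beta_i+D_i+E_i)+O(1).$$
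The terms $D$ and $E$ therefore cancel up to $O(1)$, leaving
$$mB\ \ge\ \sum_{i<m}\Bigl[\bigl(n-\tfrac1{2n}\bigr)\alpha_{i+n-1}-\phi(\alpha_{i+n-1})+n\beta_i-\phi(\beta_i)\Bigr]-O(1).$$
For $\kappa\ge1$ we have $\kappa v-\phi(v)\ge\kappa(1+\log v)$. Hence
$$mB\ \ge\ mB_n+\bigl(n-\tfrac1{2n}\bigr)\sum_{i<m}\log\frac{u_{i+n}}{u_{i+2n-1}}+n\sum_{i<m}\log\frac{u_i}{u_{i+n}}-O(1).$$
Both sums telescope. They are bounded below because the $u_i$ are bounded above. Letting $m\to\infty$ gives $B\ge B_n$. ∎

## 5. Optimality

We now prove Theorem A(3) and the optimality statement in Theorem B(2). The limiting profile below, a line followed by a parabola, is modelled on the limit cases of Myshkis and Lillo (see [17]).

Fix $n\ge2$, and put
$$\delta=(-1)^n,\qquad q=1/n,\qquad\ell=2+q^2/2,\qquad K=n\ell-q=B_n.$$

**A periodic solution.** For small $\varepsilon>0$ and $0\le t\le\ell$, let
$$\xi_\varepsilon(t)=\varepsilon t+(1-\varepsilon)\max\{0,\ t-\ell+q,\ \ell-(\ell-t)/\varepsilon\}.$$
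This function is Lipschitz, has slope at least $\varepsilon$, and fixes $0$ and $\ell$. It satisfies $0\le t-\xi_\varepsilon(t)\le(1-\varepsilon)(\ell-q)$. As $\varepsilon\to0$, it converges on $[0,\ell)$ to $\xi_0(t)=(t-\ell+q)_+$.

The problem
$$\dot p=-\varepsilon p-L\,p\circ\xi_\varepsilon,\qquad p(0)=1,$$
has a unique solution on $[0,\ell]$. By Gronwall's inequality and dominated convergence, the solution depends continuously on $(\varepsilon,L)$ in the uniform norm, including at $\varepsilon=0$. There it equals
$$p(t)=1-Lt+\tfrac12L^2(t-\ell+q)_+^2 .$$
For $\varepsilon=0$, the quantity $p(\ell)+1=2-L\ell+L^2q^2/2$ has a simple zero at $L=1$. By the intermediate value theorem, there are $L_\varepsilon\to1$ for which $p(\ell)=-1$.

Take $L=L_\varepsilon$, and extend to $\mathbb R$ by $p(t+\ell)=-p(t)$ and $\xi_\varepsilon(t+\ell)=\xi_\varepsilon(t)+\ell$. Then
$$\dot p(t)=-\varepsilon p(t)+\delta L_\varepsilon\,p(t-\theta(t)),\qquad\theta(t):=(n-1)\ell+t-\xi_\varepsilon(t).$$
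The delay $\theta$ is Lipschitz and $\ell$-periodic, and has slope at most $1-\varepsilon$. It takes values in
$$\Theta=[(n-1)\ell,\ (n-1)\ell+(1-\varepsilon)(\ell-q)]\subset(0,K].$$

The points $0,-\ell,\dots,-(n-1)\ell$ show that $V(p,0)\ge n$. The function $V(p,\cdot)$ is monotone and periodic, hence constant. For this equation $B\le L_\varepsilon Ke^{\varepsilon K}$, which tends to $B_n<B_{n+2}$. So Section 4 gives $V(p,\cdot)\equiv n$ for small $\varepsilon$. This proves optimality in Theorem B(2).

**Making the delay state-dependent.** Let $c=\int_0^\ell p(u)e^{-\mathrm i\pi u/\ell}\,du$. The limiting profile is strictly decreasing on $[0,\ell]$, so $\operatorname{Re}c>0$ for small $\varepsilon$. Since $p(t+\ell)=-p(t)$,
$$\int_{-\ell}^0p(t+u)e^{-\mathrm i\pi u/\ell}\,du=ce^{\mathrm i\pi t/\ell}.$$
Define $R(ce^{\mathrm i\pi t/\ell})=\theta(t)$, and extend $R$ to a Lipschitz map $\mathbb C\to\Theta$. Since $2\ell-q\le K$, we can define, for $\varphi\in C[-K,0]$,
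$$r(\varphi)=\min_{0\le s\le\ell-q}\Bigl\{(1-\varepsilon)s+R\Bigl(\int_{-\ell}^0\varphi(u-s)e^{-\mathrm i\pi u/\ell}\,du\Bigr)\Bigr\}.$$
This functional is Lipschitz with values in $\Theta$. The slope bound on $\theta$ gives $r(p_t)=\theta(t)$.

For every continuous $x$ and every $h>0$,
$$r(x_{t+h})\le r(x_t)+(1-\varepsilon)h.$$
To see this, let $s$ be a minimizer at time $t$. If $s+h\le\ell-q$, use $s+h$ at time $t+h$. Otherwise the right side is at least $\max\Theta$. Thus $\eta_x$ is always strictly increasing.

Now let $n$ be odd. Choose a bounded odd $C^1$ function $g$ with $0<g'\le L_\varepsilon$ and $g(y)=L_\varepsilon y$ on the range of $p$. Choose $M>\max\{\sup|p|,\ \varepsilon^{-1}\sup|g|\}$. Then $f(x,y)=-\varepsilon x-g(y)$ and $r$ satisfy (H), and $p$ solves (1). Since $L_\varepsilon Ke^{\varepsilon K}\to B_n$, Theorem A(3) follows. ∎

## 6. Proof of Theorem C

Theorem B(1) gives $V\le N:=\lfloor 2d+K\max_{\mathcal A}\gamma\rfloor$ on $\mathcal T\setminus\{0\}$. For the rest we follow the scheme of Mallet-Paret [11], as in [2, 3]. The main task is to compare small solutions with solutions of the frozen system.

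### 6.1 The frozen system

**Lemma 5.** *A separating integer exists.*

*Proof* (cf. [11, 12]). For real $\sigma$, let $\mathcal G_\sigma$ be the finite-dimensional space of real solutions $e^{\sigma t}P(t)$ of the frozen system. Here $P$ is a vector-valued trigonometric polynomial with arbitrary real frequencies. Every such $P$ is a uniform limit of translates $P(\cdot+s_k)$ with $s_k\to+\infty$, and also of translates with $s_k\to-\infty$.

Multiplication by $e^{-\sigma t}$ preserves both the form (2) and $V$. So Theorem B(1) bounds $V$ uniformly on $\mathcal G_\sigma\setminus\{0\}$. For $z$ in this set, Lemma 2(c) applied to $e^{-\sigma s_k}z(\cdot+s_k)\to z$ shows that $V(z,\cdot)$ is constant. By Lemma 2(c) again, this constant is locally constant in $z$. It is also invariant under $z\mapsto-z$, so it is a single number $v(\sigma)$.

Suppose that an entire solution $z$ has bounded $V$ and satisfies
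$$z(t)=t^me^{\sigma t}(P(t)+o(1)),\qquad P\ne0, \tag{11}$$
as $t\to+\infty$, or as $t\to-\infty$. Lemma 2(c), applied to $s_k^{-m}e^{-\sigma s_k}z(\cdot+s_k)$, gives $V_+(z)=v(\sigma)$, respectively $V_-(z)=v(\sigma)$.

Let $\sigma'<\sigma$. A sum of nonzero elements of $\mathcal G_{\sigma'}$ and $\mathcal G_\sigma$ has bounded $V$, again by Theorem B(1). It has $V_-=v(\sigma')$ and $V_+=v(\sigma)$. Hence $v(\sigma')\ge v(\sigma)$.

Let $N^*$ be the largest of the finitely many values $v(\sigma)$ with $\sigma\ge0$, or $-1$ if there are none. We use the standard spectral theory of autonomous retarded equations [7, Chapter 7].

A nonzero entire solution bounded on $(-\infty,0]$ lies in the centre-unstable space. It therefore satisfies (11) at $-\infty$ with $\sigma\ge0$, so $V_-\le N^*$.

A nonzero entire solution bounded on $[0,\infty)$ either satisfies (11) at $+\infty$ with $\sigma\le0$, or decays faster than every exponential. In the second case it vanishes for large $t$ by Henry's theorem [8], contradicting Lemma 2(a). In the first case $V_+\ge N^*$. ∎

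### 6.2 Solutions near zero

The next lemma is a compactness version, for systems, of the decay estimates in [9, Lemma 4.3] and [3, Lemma 3.3]. It needs no Lipschitz bound on the delay.

**Lemma 6.** *Let $z_k$ be entire solutions of systems* (2) *whose coefficients and delayed arguments $\eta_k$ converge locally uniformly to those of the frozen system. Suppose $V(z_k,\cdot)\le N$ and $|z_k|\le2$ on $[0,\infty)$. Then $(z_k)$ is uniformly bounded on $[-m\tau,0]$ for every $m\in\mathbb N$.*

*Proof.* Apply Lemma 1 to $z_k$ on $J=[-(m+N+2)\tau,\,2\tau]$, and multiply the $j$th component by $\exp(-\int_{t_*}^t\tilde a_j)$. We obtain functions with
$$\dot w_k^j=\hat b_{j,k}\,w_k^{j+1}\quad(1\le j\le d),\qquad w_k^{d+1}=\delta z_k^1\circ\eta_k .$$
There is a constant $C$, independent of $k$, such that on $J$:

- $C^{-1}\le\hat b_{j,k}\le C$;
- $w^1_k$ equals $z^1_k$ times a function with values in $[C^{-1},C]$;
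- $|z_k|\le C\max_{j\le d}|w^j_k|$.

*Step 1.* Call a sequence of functions $(h_k)$ *tame* on an open interval if $\sup_k\min_I|h_k|<\infty$ for every nondegenerate compact subinterval $I$.

If $(w^j_k)$ is tame on an interval, so is $(w^{j+1}_k)$. To see this, apply the mean value theorem between minimum points of $|w_k^j|$ in the two outer thirds of $I$.

If $(w_k^{d+1})$ is tame on $(u,2\tau)$, then $(z^1_k)$ is tame on $(u-\tau,\tau)$. Indeed, for large $k$, the function $\eta_k$ maps the middle third of $I+\tau$ into $I$.

The sequence $(z_k^1)$ is tame on $(0,\infty)$. Induction over $u=0,-\tau,-2\tau,\dots$ shows that all $(w^j_k)$ are tame on the interior of $J$.

*Step 2.* Say that $(h_k)$ has a *pole of order $\nu$* at $s$ if there are points $s_{k,1}<\dots<s_{k,\nu}$, all tending to $s$, at which the values of $h_k$ alternate in sign and tend to infinity in modulus.

Suppose $(w_k^j)$, with $j\le d$, has such a pole at an interior point $s$ of $J$. Fix a small $\rho>0$. By tameness, for large $k$ each of the intervals $[s-2\rho,s-\rho]$ and $[s+\rho,s+2\rho]$ contains a point where
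$$|w_k^j|\le\tfrac12\min_i|w^j_k(s_{k,i})|.$$
Letting $\rho=\rho_k\to0$ slowly, we obtain such points $s_{k,0}<s_{k,1}$ and $s_{k,\nu+1}>s_{k,\nu}$, both tending to $s$.

The $\nu+1$ increments of $w_k^j$ between consecutive points alternate in sign and tend to infinity in modulus. By the mean value theorem, $(w^{j+1}_k)$ has a pole of order $\nu+1$ at $s$. Moreover, since $\eta_k$ is increasing, a pole of $(w_k^{d+1})$ at $s$ gives a pole of $(z^1_k)$ of the same order at $s-\tau$.

*Step 3.* Suppose the lemma fails. Along a subsequence, some $(w^j_k)$ with $j\le d$ has a pole of order $1$ at some $s\in[-m\tau,0]$. Iterating Step 2 gives a pole of $(z_k^1)$ of order at least $N+2$ at $s'=s-(N+1)\tau$. Then $V(z_k,s'+\tau/2)\ge N+1$ for large $k$, a contradiction. ∎

From now on, fix any separating integer $N^*$.

**Lemma 7.** *There is $\varepsilon>0$ such that every nonzero $x\in\mathcal T$ satisfies:*

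(a) *if $|x|\le\varepsilon$ on $(-\infty,0]$, then $V_-(x)\le N^*$;*

(b) *if $|x|\le\varepsilon$ on $[0,\infty)$, then $V_+(x)\ge N^*$.*

*Proof.* Suppose $x_k$ violates (b) with $\varepsilon=1/k$. Choose $T_k\ge k$ such that $V(x_k,\cdot)<N^*$ on $[T_k,\infty)$. Then choose $s_k\ge T_k$ with $|x_k(s_k)|\ge\frac12\sup_{t\ge T_k}|x_k(t)|$. This supremum is positive by Lemma 2(a).

The functions $z_k=x_k(\cdot+s_k)/|x_k(s_k)|$ satisfy the hypotheses of Lemma 6, because $a_j,b_j,c_j,r$ are continuous at $0$. By that lemma and Arzelà–Ascoli, a subsequence converges to an entire solution $z$ of the frozen system. We have $|z(0)|=1$ and $|z|\le2$ on $[0,\infty)$. Lemma 2(c) gives $V(z,\cdot)\le N$ and $V_+(z)<N^*$, contradicting the choice of $N^*$.

For (a), make the same choices on half-lines $(-\infty,T_k]$ with $T_k\le-k$. Then $|z_k|\le2$ on $(-\infty,0]$, and Gronwall's inequality replaces Lemma 6. The limit is bounded on $(-\infty,0]$ and has $V_-(z)>N^*$, again a contradiction. ∎

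### 6.3 The decomposition

By Lemma 2(c), each $Z_n$ is compact and invariant, and every nonzero $x\in\mathcal T$ satisfies
$$\alpha(x)\subset Z_{V_-(x)},\qquad\omega(x)\subset Z_{V_+(x)}. \tag{12}$$

**Compactness of the $S_n$.** Let $n>N^*$. We claim that $0$ is asymptotically stable for the flow on $Z_n$.

If it were not stable, there would be $\varepsilon'\in(0,\varepsilon]$ and $x_k\to0$ in $Z_n$, with first times $s_k>0$ at which $|x_k(s_k)|=\varepsilon'$. Necessarily $s_k\to\infty$. A limit point of $x_k(\cdot+s_k)$ is then a nonzero element of $Z_n$ bounded by $\varepsilon$ on $(-\infty,0]$. This contradicts Lemma 7(a).

So $0$ is stable. For $x\in Z_n$ near $0$, all elements of $\omega(x)$ are bounded by $\varepsilon$, and Lemma 7(a) gives $\omega(x)=\{0\}$. This proves the claim.

The complement in $Z_n$ of the basin of $0$ is compact and invariant, and it does not contain $0$. It therefore equals $S_n$. For $n<N^*$, the same argument applies to the time-reversed flow, using Lemma 7(b). Thus all $S_n$ are compact and invariant. They are disjoint by definition.

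**Limit sets.** Let $\Omega\subset Z_n$ be a limit set of some $x\in\mathcal T$, with $n\ne N^*$. If $0\notin\Omega$, then $\Omega\subset S_n$. If $0\in\Omega$, then $\{0\}$ is an attractor or a repeller of the flow on $\Omega$. The flow on a limit set is chain transitive, so it has no nonempty proper attractor or repeller [4, Chapter II]. Hence $\Omega=\{0\}$ in this case.

**Ordering.** Let $x\ne0$. By (12) and the preceding paragraph, $\alpha(x)\subset S_i$, where either $i=V_-(x)$, or $i=N^*$ and $\alpha(x)=\{0\}$. In the second case Lemma 7(a), applied to a translate of $x$, gives $V_-(x)\le N^*$. So $i\ge V_-(x)$ in both cases. Likewise $\omega(x)\subset S_j$ with $j\le V_+(x)$. Therefore
$$i\ge V_-(x)\ge V_+(x)\ge j.$$
If $i=j$, then $V(x,\cdot)\equiv i$ and both limit sets lie in $S_i$, so $x\in S_i$.

**Passing to segments.** The continuous map $x\mapsto x_0$ sends compact invariant sets to compact invariant sets, and limit sets onto limit sets. Under forward uniqueness, two elements of $\mathcal T$ with the same segment at time $0$ have the same $\omega$-limit set. They cannot lie in different $S_n$. Hence the $\mathcal S_n$ are disjoint, and they inherit the Morse properties. ∎

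## 7. Proof of Theorem A

Let $\mathcal A$ be the global attractor of (1). The equation has the form required in Theorem C, with $d=1$, $\delta=-1$ and
$$a_1(\varphi)=\int_0^1D_1f\bigl(s\varphi(0),\varphi(-r(\varphi))\bigr)\,ds,\qquad b_1(\varphi)=-\int_0^1D_2f\bigl(0,s\varphi(-r(\varphi))\bigr)\,ds>0 .$$
Here $\Gamma\le K(L_1+L_2)$, so Theorem B(1) gives the bound in part 1. The integer $N^*$ used in [3] is separating by [3, Lemma 4.3]. Theorem C therefore gives the Morse decomposition into the sets $\mathcal S_n$ of that paper.

To prove $(\mathrm H_\infty)$, we use the following fact from [9], stated as [3, Lemma 3.4(ii)]. If a nonzero entire solution has $x(t)=x(\eta_x(t))=0$ and $V(x,t)<\infty$, then $V(x,\eta_x^2(t))>V(x,t)$. A nonzero solution vanishing at all iterates $\eta_x^k(s)$ would thus have unbounded $V$, which we have excluded.

In part 2 we have $a_1=-\mu$ and $0<b_1\le L$. So $B\le LKe^{\mu K}<B_n$, and Theorem B(2), applied to every translate of the solution, gives $V\le n-2$. Part 3 was proved in Section 5. ∎
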